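# Characterization of unimodular Fourier multiplier groups on modulation and Wiener amalgam spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all measurable real phases $\mu$ for which $e^{it\mu(D)}$ is bounded at all times on every modulation space $M^{p,q}$, $1\le p,q\le\infty$. They are the sums of a function in $W^{\infty,1}$ and a smooth function whose derivatives of order at least two are bounded. For the Wiener amalgam spaces $W^{p,q}$, the answer is the same with $M^{\infty,1}$ and derivatives of order at least one. No smoothness, homogeneity or non-degeneracy is assumed. The main step is a sharp rigidity estimate: if $e^{it\mu}$ has local Wiener norm at most $K$ for $|t|\le1$, then $\mu$ lies within $e^{CK}$ of an affine function in the local Wiener norm.

## 1. Introduction

This paper determines which dispersion relations generate a bounded evolution on the modulation spaces and on the Wiener amalgam spaces. A bounded measurable function $m$ is a *Fourier multiplier* from $X$ to $Y$ when $m(D)f=\mathscr F^{-1}(m\hat f)$ satisfies $\|m(D)f\|_Y\le C\|f\|_X$ for Schwartz functions $f$. For a measurable $\mu:\mathbb R^n\to\mathbb R$, the Cauchy problem
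$$
i\partial_tu+\mu(D)u=0,\qquad u(0)=u_0,
$$
is solved by $u(t)=e^{it\mu(D)}u_0$. The prototype is $\mu(\xi)=|\xi|^\beta$.

These operators are unitary on $L^2$ and usually unbounded on the other Lebesgue spaces. Modulation and Wiener amalgam spaces are used for dispersive equations largely because they avoid this defect. The following sufficient conditions are known for $1\le p,q\le\infty$.

**Theorem A** (Bényi–Gröchenig–Okoudjou–Rogers [1]). *If $\partial^\gamma\mu$ is bounded for $2\le|\gamma|\le2[n/2]+2$, then $e^{i\mu(D)}$ is bounded on $M^{p,q}$.*

**Theorem B** (Nicola–Primo–Tabacco [13, Section 1], after Concetti–Toft [3]). *The same holds if $\mu=\mu_0+\mu_1$, where $\mu_0\in W^{\infty,1}$, $\mu_1\in C^2$, and $\partial^\gamma\mu_1\in W^{\infty,1}$ for $|\gamma|=2$.*

**Theorem C** (Guo–Zhao [8, Theorem 1.1]). *If $\mu\in C^1$ and $\nabla\mu\in W^{\infty,\infty}_{n+\epsilon}$ for some $\epsilon>0$, then $e^{i\mu(D)}$ is bounded on $W^{p,q}$.*

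These results leave two matters open.

1. The converse statements in [5, 8, 12] begin with a homogeneous phase whose Hessian is somewhere non-degenerate. They do not exclude rough or oscillating phases of an entirely different kind.
2. Feichtinger and Narimani [7] characterized the multipliers of $M^{p,q}$ by a condition on the symbol. Applied to $e^{it\mu}$, that condition gives no direct description of $\mu$, or even of its growth.

We settle both by giving necessary and sufficient conditions on the phase. Let $S^{(j)}$ be the class of real smooth functions whose derivatives of every order $\ge j$ are bounded.

**Theorem 1.1 (Modulation spaces).** *For a measurable $\mu:\mathbb R^n\to\mathbb R$, the following are equivalent.*

(i) *$e^{it\mu(D)}$ is bounded on $M^{p,q}$ for all $t\in\mathbb R$ and all $1\le p,q\le\infty$.*

(ii) *For one pair $p\in\{1,\infty\}$, $1\le q\le\infty$, it is bounded on $M^{p,q}$ for all $t$ in a set of positive measure.*

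(iii) *$\mu=\mu_0+\mu_1$ almost everywhere, with $\mu_0\in W^{\infty,1}$ and $\mu_1\in S^{(2)}$.*

*In this case one can take $\mu_1=\mu*\eta$, for any real even $\eta\in C_c^\infty((-1,1)^n)$ with integral one.*

Thus the sufficient condition of Theorem B is also necessary for the group.

**Theorem 1.2 (Wiener amalgam spaces).** *Let $p\in\{1,\infty\}$, $1\le q\le\infty$ and $q\ne p$. For a measurable $\mu:\mathbb R^n\to\mathbb R$, the following are equivalent.*

(i) *$e^{it\mu(D)}$ is bounded on $W^{p,q}$ for all $t\in\mathbb R$.*

(ii) *$\mu$ agrees almost everywhere with a continuous function, and $e^{i\mu(D)}$ is bounded on $W^{p,q}$.*

(iii) *$\mu=\mu_0+\mu_1$ almost everywhere, where $\mu_0$ is a multiplier of $W^{p,q}$ and $\mu_1\in S^{(1)}$.*

*In particular, the group is bounded on every $W^{p,q}$, $1\le p,q\le\infty$, if and only if $\mu\in M^{\infty,1}+S^{(1)}$.*

The multipliers in (iii) are described explicitly in Lemma 2.1. The omitted case $p=q$ is covered by Theorem 1.1.

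The key to Theorem 1.1 is a local estimate. For a closed cube $Q$, let $A(Q)$ be the space of restrictions to $Q$ of functions in $\mathscr FL^1$, with quotient norm $\|\cdot\|_Q$.

**Theorem 1.3 (Sharp rigidity).** *Let $\mu$ be real and continuous on the concentric dilate $8nQ$ of a cube $Q\subset\mathbb R^n$. If $\|e^{it\mu}\|_{8nQ}\le K$ for $|t|\le1$, then there is a real affine function $\ell$ such that*
$$
\|\mu-\ell\|_Q\le e^{C_nK}.
$$
*The exponential dependence on $K$ is optimal.*

The closest earlier results start from the theorem of Beurling and Helson [2], that a circle map with bounded powers in the Wiener algebra is affine. Kahane conjectured that sublogarithmic growth of the powers suffices. After work of Lebedev [10], Konyagin–Shkredov [9] and Sanders [17], this was proved by Ohrysko [15].

Those results concern large powers of a function on the circle. Here we need an estimate on a cube, uniform in the phase, which uses only $|t|\le1$ and controls the *Wiener norm* of $\mu-\ell$. This last requirement is a separate difficulty, because Wiener's lemma has no norm control [14].

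**Corollary 1.4 (Growth of the phase).** *The phases in Theorem 1.1 are $O(\langle\xi\rangle^2)$, and those in Theorem 1.2 are $O(\langle\xi\rangle)$.*

*More generally, let $w:[0,\infty)\to[1,\infty)$ be nondecreasing with $w(r+1)\lesssim w(r)$, and let $p\in\{1,\infty\}$. If $e^{it\mu(D)}:M^{p,q}_w\to M^{p,q}$ is bounded uniformly for $|t|\le1$, then*
$$
|\mu(\xi)|\le C\langle\xi\rangle^2e^{Cw(|\xi|)}\quad\text{almost everywhere}.
$$

So any phase of power growth greater than two forces at least a logarithmic loss of derivatives. This loss is attained in Section 5.

The splitting in Theorem 1.1 also attaches a group velocity $\nabla\mu_1$ to a rough phase. It governs the loss on Wiener amalgam spaces for all exponents. For $k\in\mathbb Z^n$, define $j(k)\in\mathbb Z^n$ by $\nabla\mu_1(k)\in j(k)+[0,1)^n$. Let $J$ be the range of this map, and put $d_j=\min\{\langle k\rangle:j(k)=j\}$.

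**Theorem 1.5 (Loss of derivatives).** *Let $\mu=\mu_0+\mu_1$ be as in Theorem 1.1. Let $1\le p,q\le\infty$, $1/r=|1/p-1/q|>0$ and $s\ge0$. If $e^{it\mu(D)}:W^{p,q}_s\to W^{p,q}$ is bounded for every $t$, then*
$$
\sum_{j\in J}d_j^{-sr}<\infty. \tag{1.1}
$$
*The converse holds when $\mu_0\in M^{\infty,1}$.*

For the prototype with $1<\beta\le2$, condition (1.1) is the threshold $s>n(\beta-1)|1/p-1/q|$ found in [8].

The new contributions are therefore:

1. the necessity parts of Theorems 1.1 and 1.2, for arbitrary measurable phases;
2. the sharp estimate of Theorem 1.3;
3. the resulting characterizations on $\alpha$-modulation and Besov spaces (Theorem 5.1).

Section 2 collects the definitions and tools. Section 3 proves the sufficiency statements, which are short. Section 4 is the main part. There we derive a Harnack inequality for the phase, prove Theorem 1.3, and deduce the necessity statements. Section 5 shows that the hypotheses are sharp and treats other spaces. Quasi-Banach exponents are not considered.

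## 2. Preliminaries

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $a^+=\max(a,0)$. A cube is a set $Q(x,r)=x+[-r,r]^n$, and $\lambda Q(x,r)=Q(x,\lambda r)$. The space $C_b^N$ consists of functions with bounded continuous derivatives up to order $N$.

Fix a real smooth $\sigma$, supported in $Q(0,3/4)$ and equal to one on $Q(0,1/4)$, whose translates $\sigma_k=\sigma(\cdot-k)$, $k\in\mathbb Z^n$, sum to one. Fix a real $\tilde\sigma\in C_c^\infty((-1,1)^n)$ equal to one on $Q(0,3/4)$, with translates $\tilde\sigma_k$. With $\Box_k=\sigma_k(D)$, we use the standard norms [20]
$$
\|f\|_{M^{p,q}_s}=\big\|\langle k\rangle^s\|\Box_kf\|_{L^p}\big\|_{\ell^q},\qquad
\|f\|_{W^{p,q}_s}=\big\|\,\|\langle k\rangle^s\Box_kf\|_{\ell^q}\big\|_{L^p}.
$$
The space $M^{p,q}_w$ has $w(|k|)$ in place of $\langle k\rangle^s$. Recall that $\mathscr FM^{p,q}=W^{q,p}$.

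For $m\in L^\infty$, put $\kappa_k=\mathscr F^{-1}(\sigma_km)$ and
$$
\|m\|_{\mathcal A_q}=\sup_{\|a\|_{\ell^q}\le1}\int_{\mathbb R^n}\|(a_k\kappa_k(x))_k\|_{\ell^q}\,dx.
$$
For $q=1$ this is $\sup_k\|\kappa_k\|_{L^1}$, and for $q=\infty$ it is $\|\sup_k|\kappa_k|\|_{L^1}$. Hence $\mathcal A_1=W^{\infty,1}$ and $\mathcal A_\infty=M^{\infty,1}$.

The next lemma is proved in Appendix A. Its statements about modulation spaces are due to [7].

**Lemma 2.1 (Multiplier algebras).** *Let $1\le q\le\infty$.*

1. *$\mathcal A_q$ is a Banach space on which conjugation is isometric, and $\|m_1m_2\|_{\mathcal A_q}\le3^n\|m_1\|_{\mathcal A_q}\|m_2\|_{\mathcal A_q}$. There are continuous embeddings $C_b^{n+1}\subset\mathcal A_\infty\subset\mathcal A_q\subset\mathcal A_1\subset C_b^0$.*
2. *The multipliers of $M^{1,q}$, and of $M^{\infty,q}$, are exactly $\mathcal A_1$. Those of $W^{1,q}$, and of $W^{\infty,q'}$, are exactly $\mathcal A_q$.*
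3. *Symbols in $\mathcal A_1$ act boundedly on every $M^{p,q}$, and symbols in $\mathcal A_\infty$ on every $W^{p,q}$.*

**Lemma 2.2 (Local Wiener algebra).** *Let $U\subset\mathbb R^n$ be a cube.*

1. *$A(U)$ is a unital Banach algebra with maximal ideal space $U$. We have $\max_U|f|\le\|f\|_U$, and $\|e^{i\ell}f\|_U=\|f\|_U$ for real affine $\ell$.*
2. *If an injective affine map $T:\mathbb R^d\to\mathbb R^n$ sends a cube $V$ into $U$, then $\|f\circ T\|_V\le\|f\|_U$.*
3. *There is a smooth $\chi_U$, equal to one on $U$ and supported in $2U$, such that $\|\chi_Uf\|_{\mathscr FL^1}\le C_n\|f\|_{2U}$.*
4. *If $1\le r\le2$, $0<\rho\le1$ and $f\in A(Q(0,r+\rho))$, then*
$$
\|f\|_{Q(0,r)}\le C_n\rho^{-n}\sup_{x\in Q(0,r)}\|f\|_{Q(x,\rho)}.
$$

*Proof.* Part 1 is classical [16]. For part 2, let $h\in L^1$. Then $\hat h\circ T$ is the Fourier transform of the image of a modulate of $h\,dx$ under a surjective linear map. That image has an $L^1$ density of norm at most $\|h\|_{L^1}$.

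For part 3, translate and dilate a fixed cutoff, which preserves its $\mathscr FL^1$ norm. For part 4, use the partition of unity $\sigma_k(2\xi/\rho)$. At most $C_n\rho^{-n}$ of the supports meet $Q(0,r)$, and each of these lies in some $Q(x,\rho)$ with $x\in Q(0,r)$. ∎

Finally we record Hardy's inequality, a classical source of logarithmic lower bounds for Wiener norms [11].

**Lemma 2.3 (Hardy's inequality).** *For $h\in L^1(\mathbb R)$ and $h_j=\int e^{ijt}h(t)\,dt$, $j\in\mathbb Z$,*
$$
\sum_{j\ge0}\frac{|h_j|}{j+1}\le\pi\Big(\|h\|_{L^1}+\sum_{j<0}|h_j|\Big).
$$

*Proof.* By periodization, the $h_j$ are the Fourier coefficients of a function on the circle with normalized $L^1$ norm at most $\|h\|_{L^1}$. Subtract $\sum_{j<0}h_je^{ijt}$, and apply $\sum_{j\ge0}|\hat F(j)|/(j+1)\le\pi\|F\|_{H^1}$ from [6, Section 3.6]. ∎

## 3. Boundedness results

### 3.1. No loss of derivatives

*Proof of (iii) ⇒ (i) in Theorems 1.1 and 1.2.* The argument is that of [1, 13]. If $\mu_0\in\mathcal A_q$, the exponential series gives $e^{it\mu_0}\in\mathcal A_q$.

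Let $\mu_1\in S^{(2)}$, and let $\ell_k$ be its first order Taylor polynomial at $k$. On $Q(k,1)$, the function $\mu_1-\ell_k$ and each of its derivatives are bounded uniformly in $k$. Hence
$$
\|\sigma_ke^{it\mu_1}\|_{\mathscr FL^1}=\|\sigma_ke^{it(\mu_1-\ell_k)}\|_{\mathscr FL^1}\le C_t,
$$
so $e^{it\mu_1}\in\mathcal A_1$. If $\mu_1\in S^{(1)}$, then $e^{it\mu_1}\in C_b^\infty\subset\mathcal A_\infty$.

Lemma 2.1 gives both implications. It also gives boundedness on every $W^{p,q}$ when $\mu\in M^{\infty,1}+S^{(1)}$. ∎

### 3.2. Loss of derivatives

*Proof of the converse in Theorem 1.5.* Since $e^{it\mu_0}\in\mathcal A_\infty$, it suffices to treat $\mu_1$. Put $y_j=tj/2\pi$. The derivatives of $e^{it(\mu_1(\xi)-j(k)\cdot\xi)}$ on $Q(k,1)$ are bounded uniformly in $k$. Integration by parts gives
$$
|\Box_ke^{it\mu_1(D)}f(x)|\le C_tF_k(x+y_{j(k)}),\qquad F_k=\langle\cdot\rangle^{-n-1}*|\Box_kf|.
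$$
Let $G_j$ be the $\ell^q$ norm of $\langle k\rangle^sF_k$ over those $k$ with $j(k)=j$. Then
$$
\|e^{it\mu_1(D)}f\|_{W^{p,q}}\lesssim\|d_j^{-s}G_j(\cdot+y_j)\|_{L^p(\ell^q)},\qquad
\|G_j\|_{L^p(\ell^q)}\lesssim\|f\|_{W^{p,q}_s}.
$$
The translations preserve the norm of $L^p(\ell^p)$. If $p<q$, use $\ell^p\subset\ell^q$, remove the translations, and apply Hölder's inequality with (1.1). If $p>q$, apply Hölder's inequality first, remove the translations, and use $\ell^q\subset\ell^p$. ∎

## 4. Rigidity of the phase

In Sections 4.1 and 4.2, constants $C$ depend only on the dimension. Fix $K\ge1$. We call $\phi$ *tame* on a cube $V$ if it is real, belongs to $A(V)$, and satisfies
$$
\|e^{it\phi}\|_V\le Ke^{|t|}\qquad(t\in\mathbb R).
$$
By Lemma 2.2, tameness is preserved by $\phi\mapsto\pm\phi+\ell$ with $\ell$ real affine. It is also preserved by rescaling, and by restriction to subcubes or segments.

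For a real $\phi\in A(U)$, put
$$
b_U(\phi)=\log\|e^\phi\|_U.
$$
This serves as the maximum of $\phi$ as measured by the Wiener norm. It increases with $U$, and
$$
b_U(\phi)\ge\max_U\phi,\qquad b_U(\phi+c)=b_U(\phi)+c. \tag{4.1}
$$

We use two representations of the hyperbolic secant. The first is
$$
\operatorname{sech}x=\frac12\int_{\mathbb R}e^{itx}\operatorname{sech}(\pi t/2)\,dt. \tag{4.2}
$$
The second is $\operatorname{sech}x=2\sum_{j\ge0}(-1)^je^{(2j+1)x}$ for $x<0$. It gives
$$
\|\operatorname{sech}(\phi-s)\|_U\le3e^{b_U(\phi)-s}\qquad\text{if }s\ge b_U(\phi)+1. \tag{4.3}
$$

### 4.1. A Harnack inequality

We begin with an intermediate value theorem for $b_U$.

**Lemma 4.1 (Intermediate values).** *Let $\phi\in A(U)$ be real. If $-b_U(-\phi)\le s\le b_U(\phi)$, then $\|\operatorname{sech}(\phi-s)\|_U\ge1$.*

*Proof.* Suppose that $g=\operatorname{sech}(\phi-s)$ has $\|g\|_U<1$. Then $\phi-s$ has no zero on $U$, so it has constant sign. We have
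$$
e^{-|x|}=F(\operatorname{sech}x),\qquad F(z)=\frac{1-\sqrt{1-z^2}}{z}=\sum_{j\ge0}c_jz^{2j+1},
$$
where $c_j>0$ and $\sum c_j=1$. Therefore $\|e^{-|\phi-s|}\|_U\le\|g\|_U<1$. If $\phi<s$, this says that $b_U(\phi)<s$. If $\phi>s$, it says that $s<-b_U(-\phi)$. Both contradict the hypothesis. ∎

**Lemma 4.2 (Harnack inequality for norms).** *There is $\Lambda=e^{CK}\ge2$ with the following property. If $\phi$ is tame on $2U$ and $B\ge b_{2U}(\phi)$, then*
$$
B+b_U(-\phi)\le\Lambda\,\big(B-b_U(\phi)+1\big).
$$

*Proof.* Put
$$
G_j=\chi_U\operatorname{sech}(\phi-B+j),\qquad
P(t)=\tfrac12\operatorname{sech}(\pi t/2)\,\chi_Ue^{it(\phi-B)}.
$$
By (4.2), $G_j=\int e^{ijt}P(t)\,dt$. Since $\pi/2>1$, tameness gives $\int\|P(t)\|_{\mathscr FL^1}dt\le CK$. By (4.3) on $2U$, we have $\|G_j\|_{\mathscr FL^1}\le Ce^{j}$ for $j\le-1$.

Apply Lemma 2.3 to $t\mapsto(\mathscr F^{-1}P(t))(x)$ for each $x$, and integrate in $x$. This yields
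$$
\sum_{j\ge0}\frac{\|G_j\|_{\mathscr FL^1}}{j+1}\le CK. \tag{4.4}
$$

Set $u=B-b_U(\phi)$ and $v=B+b_U(-\phi)$, so that $0\le u\le v$. Lemma 4.1 gives $\|G_j\|_{\mathscr FL^1}\ge1$ for every integer $j\in[u,v]$. The left side of (4.4) is therefore at least $\log\frac{v+1}{u+2}$. Hence $v+1\le e^{CK}(u+2)$, and the lemma follows after enlarging $C$. ∎

The next lemma turns a pointwise upper bound into a norm bound. We will have to pass to cubes of size about $2^{-\Lambda}$. This is possible because $b_U$ sees only the logarithm of the number of such cubes.

**Lemma 4.3 (From values to norms).** *If $\phi$ is tame on $2U$, then*
$$
b_U(\phi)\le\max_{2U}\phi+C\Lambda.
$$

*Proof.* We may assume that $U=Q(0,1)$ and $\max_{2U}\phi=0$. Write $b_V=b_V(\phi)$.

If $2V\subset2U$, then $b_V(-\phi)\ge0$ by (4.1). Lemma 4.2 with $B=b_{2V}^+$ gives
$$
b_V^+\le(1-\Lambda^{-1})\,b_{2V}^++1.
$$
Iterating $N=\lceil\Lambda\rceil$ times, we obtain
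$$
b^+_{Q(x,2^{-N}d)}\le\tfrac12b^+_{Q(x,d)}+\Lambda\qquad\text{whenever }Q(x,d)\subset2U.
$$

Let $\beta(r)=b^+_{Q(0,r)}$. For $1\le r<r+d\le2$, Lemma 2.2(4) with $\rho=2^{-N}d$ now gives
$$
\beta(r)\le\tfrac12\beta(r+d)+C\Lambda+n\log(1/d).
$$
Use this with $r=2-2^{-j}$ and $d=2^{-j-1}$ for $j\ge0$. Since $\beta(2)<\infty$, we conclude that
$$
\beta(1)\le\sum_{j\ge0}2^{-j}\big(C\Lambda+n(j+1)\big)\le C'\Lambda.\qquad∎
$$

**Lemma 4.4 (Harnack inequality for values).** *There is $H=C\Lambda^2\ge1$ such that every nonnegative tame function $u$ on $4U$ satisfies*
$$
\max_Uu\le H\big(1+\min_Uu\big).
$$

*Proof.* Lemma 4.3 gives $b_{2U}(-u)\le B:=C\Lambda$. Apply Lemma 4.2 to $-u$ and use (4.1). The result is
$$
B+\max_Uu\le\Lambda\big(B+\min_Uu+1\big).\qquad∎
$$

### 4.2. Approximation by affine functions

The Harnack inequality remains available after any affine function is subtracted from the phase. We show that this forces the phase to be nearly affine. The devices used, touching by parabolas and comparison with cones, come from the theory of viscosity solutions; see [4].

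**Lemma 4.5.** *If $\phi$ is tame on $[-2,2]$, there is an affine $\ell$ with $|\phi-\ell|\le CH^3$ on $[-1,1]$.*

*Proof.* **Step 1: no touching by a strongly concave parabola.** Let $I=[y-\delta,y+\delta]\subset[-2,2]$. Let $P$ be a quadratic polynomial with leading coefficient $-a$, where $a\delta^2>16H$. We claim that $\phi-P$ cannot attain its maximum over $I$ at $y$.

Otherwise, the tame function
$$
u(z)=\phi(y)+P'(y)(z-y)-\phi(z)
$$
satisfies $u(y)=0$ and $u(z)\ge a(z-y)^2$ on $I$. Lemma 4.4 with $4U=I$ gives $a\delta^2/16\le H$, a contradiction.

**Step 2: the inequality to be iterated.** Let $E(r)$ be the uniform distance from $\phi$ to the affine functions on $[-r,r]$. We will prove that
$$
E(r)\le\tfrac18E(r+d)+CH^3d^{-2}\qquad(1\le r<r+d\le2). \tag{4.5}
$$
Put
$$
E=E(r+d),\qquad \delta=\frac d{200H},\qquad a_0=\frac{17H}{\delta^2}.
$$
If $E\le a_0$, then (4.5) is immediate. So assume that $E>a_0$. After subtracting an affine function, we have $|\phi|\le E$ on $[-r-d,r+d]$.

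**Step 3: oscillation near the endpoints.** Let $x=r$ or $x=-r$. On $[x-d,x+d]$, define
$$
P_x(z)=3E\big(1-(1-|z-x|/d)^2\big),\qquad\text{so that}\quad 0\le P_x(z)\le6E|z-x|/d.
$$
Let $y$ maximize $\phi-P_x$ on this interval. Comparison with the value at $x$ gives $P_x(y)\le2E$, and hence $|y-x|\le d/2$.

On each side of $x$, the function $P_x$ is quadratic with leading coefficient $-3E/d^2<-a_0$. Step 1 therefore forces $|y-x|<\delta$.

By the choice of $y$, the function $u=\phi(y)+24E\delta/d-\phi$ is nonnegative on $[x-4\delta,x+4\delta]$. Lemma 4.4 gives
$$
\operatorname*{osc}_{[x-\delta,x+\delta]}\phi\le H\big(1+u(y)\big)=H+\tfrac{24}{200}E.
$$

**Step 4: the interior.** Let $\ell$ be the affine function agreeing with $\phi$ at $\pm r$. We have $|\ell'|\le E$ and $\delta\le1/200$. Step 3 thus gives $|\phi-\ell|\le H+E/8$ within distance $\delta$ of $\pm r$.

By Step 1, each of the two functions
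$$
\pm(\phi-\ell)(z)-a_0(r^2-z^2)
$$
attains its maximum over $[-r,r]$ within distance $\delta$ of an endpoint. Hence $|\phi-\ell|\le H+E/8+4a_0$ on $[-r,r]$. This proves (4.5).

Finally, iterate (4.5) with $r=2-2^{-j}$ and $d=2^{-j-1}$. Since $E(2)<\infty$, we get
$$
E(1)\le CH^3\sum_{j\ge0}8^{-j}4^{j+1}\le C'H^3.\qquad∎
$$

*Proof of Theorem 1.3.* We may assume that $Q=Q(0,1)$. Necessarily $K\ge1$.

For small $t>0$ we have $it\mu=\operatorname{Log}e^{it\mu}$ on $8nQ$. The holomorphic functional calculus gives $\mu\in A(8nQ)$, so far without a bound. The function $\phi=\mu/K$ is tame on $8nQ$, because
$$
\|e^{it\phi}\|_{8nQ}\le K^{1+|t|/K}\le Ke^{|t|}.
$$
Choose $\Lambda$ and $H\ge\Lambda$ large enough to serve in both dimensions $1$ and $n$.

Consider the simplex
$$
\Sigma=\Big\{x:\ x_i\ge-2\text{ for all }i,\ \ \sum_ix_i\le2n\Big\}.
$$
It satisfies $2Q\subset\Sigma\subset4nQ$. Any segment in $\Sigma$, doubled about its midpoint, lies in $8nQ$. By Lemma 4.5, $\phi$ differs from its chord by at most $CH^3$ on every segment in $\Sigma$.

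Let $\ell_0$ be the affine function agreeing with $\phi$ at the vertices of $\Sigma$, and put $\psi=\phi-\ell_0$. Each point of a $d$-dimensional face lies on a segment from a vertex to a $(d-1)$-dimensional face. Induction on $d$ gives $|\psi|\le nCH^3$ on $\Sigma$. Lemma 4.3 then yields
$$
b_Q(\psi)\le L,\qquad b_Q(-\psi)\le L,\qquad L:=C'H^3.
$$

By (4.2) and tameness, $\|\operatorname{sech}(\psi-s)\|_Q\le CK$ for all $s$. By (4.3), applied to $\pm\psi$, this norm is at most $3e^{L-|s|}$ for $|s|\ge L+1$. The identity
$$
\psi=\frac1\pi\int_{\mathbb R}s\,\operatorname{sech}(\psi-s)\,ds
$$
therefore holds in $A(Q)$, and gives $\|\psi\|_Q\le CKL^2$. Consequently
$$
\|\mu-K\ell_0\|_Q\le CK^2L^2\le e^{C_nK}.
$$
Optimality is shown in Section 5.1. ∎

### 4.3. Necessity on modulation spaces

**Lemma 4.6 (Automatic continuity).** *Let $\mu$ be real and measurable. If $e^{it\mu}$ has a continuous representative for each $|t|\le1$, then so does $\mu$.*

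*Proof.* Taking products gives continuous representatives $m_t$ for all real $t$. They satisfy $|m_t|=1$ and $m_{t+s}=m_tm_s$ everywhere.

For fixed $\xi$, the map $t\mapsto m_t(\xi)$ is measurable, being the limit of the averages of $e^{it\mu}$ over $Q(\xi,1/j)$. It is thus a measurable character of $\mathbb R$, so $m_t(\xi)=e^{it\nu(\xi)}$ for some real $\nu(\xi)$. Comparing at rational $t$ shows that $\nu=\mu$ almost everywhere.

By dominated convergence, $(1-i\nu)^{-1}=\int_0^\infty e^{-t}m_t\,dt$ is continuous. It never vanishes, so $\nu$ is continuous. ∎

*Completion of the proof of Theorem 1.1.* Only (ii) ⇒ (iii) remains. Put $N(t)=\|e^{it\mu}\|_{\mathcal A_1}$. By dominated convergence and Fatou's lemma, $N$ is lower semicontinuous. By Lemma 2.1, it is finite on a set of positive measure, and
$$
N(t\pm s)\le3^nN(t)N(s).
$$
Some sublevel set of $N$ has positive measure. Steinhaus' theorem shows that $N$ is bounded near zero, and hence on $[-1,1]$. By Lemma 4.6, we may take $\mu$ continuous.

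Summing boundedly many pieces $\sigma_le^{it\mu}$ gives
$$
\|e^{it\mu}\|_{Q(k,16n)}\le K\qquad(k\in\mathbb Z^n,\ |t|\le1).
$$
Theorem 1.3 supplies affine functions $\ell_k$ with $\|\mu-\ell_k\|_{Q(k,2)}\le M$, where $M$ is independent of $k$.

Set $\mu_1=\mu*\eta$ and $\mu_0=\mu-\mu_1$. Since $\eta$ is even with integral one, $\ell_k*\eta=\ell_k$. On $Q(k,1)$ we therefore have
$$
\partial^\gamma\mu_1=(\mu-\ell_k)*\partial^\gamma\eta\quad(|\gamma|\ge2),\qquad
\mu_0=(\mu-\ell_k)-(\mu-\ell_k)*\eta.
$$
The first formula gives $\mu_1\in S^{(2)}$. The second gives $\|\mu_0\|_{Q(k,1)}\le(1+\|\eta\|_{L^1})M$ for every $k$. Thus $\mu_0\in\mathcal A_1=W^{\infty,1}$. ∎

*Proof of Corollary 1.4.* The first sentence follows from the decompositions and Taylor's formula.

For the weighted statement, test the operator on $\tilde\sigma_k(D)g$ with $g\in\mathscr S$. This gives
$$
\|\mathscr F^{-1}(\sigma_ke^{it\mu})*g\|_{L^p}\lesssim w(|k|)\|g\|_{L^p}.
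$$
Since $p\in\{1,\infty\}$, it follows that $\|\sigma_ke^{it\mu}\|_{\mathscr FL^1}\lesssim w(|k|)$ for $|t|\le1$. By Lemma 4.6 we may take $\mu$ continuous. Theorem 1.3 then gives
$$
|\mu(\xi+h)-2\mu(\xi)+\mu(\xi-h)|\le4e^{Cw(|\xi|)}\qquad(|h|\le1).
$$
Divide the segment from $0$ to $\xi$ into $\lceil|\xi|\rceil$ equal steps, and sum this inequality twice. ∎

### 4.4. Necessity on Wiener amalgam spaces

Off the diagonal $p=q$, the multiplier algebra has an approximation property that makes one time sufficient. For $M^{\infty,1}$ this property is familiar from Sjöstrand's work [18].

**Lemma 4.7 (Smooth approximation).** *If $1<u\le\infty$, then $C_b^\infty$ is dense in $\mathcal A_u$.*

*Proof.* For $m\in\mathcal A_u$, set
$$
\tau(R)=\sup_{\|a\|_{\ell^u}\le1}\int_{|x|>R}\|(a_k\kappa_k(x))_k\|_{\ell^u}\,dx.
$$
We claim that $\tau(R)\to0$. Otherwise there are $\delta>0$, disjoint shells $\Omega_1,\Omega_2,\dots$, and vectors $a^i$ in the unit ball of $\ell^u$ such that
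$$
\int_{\Omega_i}\|(a_k^i\kappa_k(x))_k\|_{\ell^u}\,dx>\delta.
$$
The vector $a_k=\max_{i\le N}|a_k^i|$ has norm at most $N^{1/u}$. Hence $N\delta\le N^{1/u}\|m\|_{\mathcal A_u}$, which fails for large $N$.

Now put $m_R=\sum_k\tilde\sigma_k\,\mathscr F(\mathbf 1_{|x|\le R}\kappa_k)$. Since $\sup_k\|\kappa_k\|_{L^1}<\infty$, we have $m_R\in C_b^\infty$. The $k$-th kernel of $m-m_R$ is
$$
\sum_{|l|_\infty\le1}\mathscr F^{-1}(\sigma_k\tilde\sigma_{k+l})*(\mathbf 1_{|x|>R}\kappa_{k+l}).
$$
The modulus of the first factor is integrable and independent of $k$. Minkowski's inequality gives $\|m-m_R\|_{\mathcal A_u}\lesssim\tau(R)$. ∎

*Completion of the proof of Theorem 1.2.* By Lemma 2.1, the multiplier algebra is $\mathcal A_u$, where $u=q$ if $p=1$ and $u=q'$ if $p=\infty$. In both cases $u>1$. Its elements are continuous, so (i) implies (ii) by Lemma 4.6.

Assume (ii), and put $m=e^{i\mu}$. By Lemma 4.7, there is $g\in C_b^\infty$ with $\|\bar mg-1\|_{\mathcal A_u}<3^{-n}$. The logarithmic series gives $h\in\mathcal A_u$ such that $g=me^h$.

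In particular, $|g|$ is bounded below. Thus $g=e^G$ for a smooth $G$, and $\nabla G=\nabla g/g\in C_b^\infty$. The continuous function $\mu+\operatorname{Im}h-\operatorname{Im}G$ takes values in $2\pi\mathbb Z$, so it is a constant $c$. Then (iii) holds with
$$
\mu_0=-\operatorname{Im}h,\qquad \mu_1=\operatorname{Im}G+c.
$$
The necessity in the last assertion follows by taking $(p,q)=(1,\infty)$. ∎

*Completion of the proof of Theorem 1.5.* We use the wave packet test of [8] at a small time, when the rough part of the phase is harmless.

Choose $\hat g\ge0$ smooth, supported in $Q(0,1/4)$, with integral one. For $j\in J$, choose $k_j$ with $j(k_j)=j$ and $\langle k_j\rangle=d_j$. Put $g_{j,y}(x)=e^{2\pi ik_j\cdot x}g(x-y)$ and $y_j=tj/2\pi$.

Uniformly in $j$ and $\zeta\in\operatorname{supp}\hat g$,
$$
\mu(k_j+\zeta)=\mu_1(k_j)+j\cdot\zeta+O(1).
$$
So for a fixed small $t>0$,
$$
|e^{it\mu(D)}g_{j,y}(x)|\ge\tfrac12\qquad\text{when }|x-y+y_j|\le t/20.
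$$
The balls of radius $t/20$ about the points $-y_j$ are disjoint. Moreover, $\Box_kg_{j,y}$ equals $g_{j,y}$ for $k=k_j$ and vanishes otherwise.

Let $(a_j)$ be finitely supported. If $p<q$, testing on $\sum a_jg_{j,0}$ gives $\|a_j\|_{\ell^p}\lesssim\|d_j^sa_j\|_{\ell^q}$.

If $p>q$, take $f=\sum a_jg_{j,y_j}$. Then
$$
\|a_j\|_{\ell^q}\lesssim\|e^{it\mu(D)}f\|_{W^{p,q}}
\lesssim\Big\|\sum_jd_j^s|a_j|\,|g(\cdot-y_j)|\Big\|_{L^p}
\lesssim\|d_j^sa_j\|_{\ell^p}.
$$
In either case, the converse of Hölder's inequality gives $(d_j^{-s})\in\ell^r$. ∎

## 5. Complements: sharpness and other spaces

### 5.1. Sharpness

**The exponential bound.** For fixed $R$,
$$
\|e^{i\lambda|\xi_1|}\|_{Q(0,R)}\le C_R\log(2+|\lambda|). \tag{5.1}
$$
To see this, use a smooth dyadic partition in $\xi_1$ down to scale $(1+|\lambda|)^{-1}$, and a fixed cutoff in the other variables. The phase is affine on every piece except the central one. After dilation, the central factor in $\xi_1$ is uniformly Lipschitz with fixed compact support. So every piece has bounded $\mathscr FL^1$ norm.

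On the other hand, $\lambda|\xi_1|$ has uniform distance $|\lambda|/2$ from the affine functions on $Q(0,1)$. This proves the optimality in Theorem 1.3.

**The logarithmic loss.** Let $\beta>2$, and let $\mu(\xi)$ be the piecewise affine interpolant of $|\xi_1|^\beta$ at integer values of $\xi_1$. On $Q(k,1)$ it is an affine function plus $\lambda_k|\xi_1-k_1|$, with $|\lambda_k|\lesssim\langle k\rangle^{\beta-2}$. By (5.1) and Young's inequality, the hypothesis of Corollary 1.4 holds with $w(r)=\log(e+r)$.

**The exponents.** Neither characterization holds for an individual exponent $1<p<\infty$. Take $\mu=\sigma(\xi)\log|\xi|$. By Mikhlin's theorem, $e^{it\mu}-1$ is a compactly supported $L^p$ multiplier. The group is therefore bounded on $M^{p,q}$ and $W^{p,q}$, although $\mu$ is not locally bounded.

**The set of times.** One time is not enough in Theorem 1.1, even for smooth phases. Let $n=1$, and let $\theta$ be smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. Put
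$$
\mu(\xi)=2\pi\sum_{k\ge1}\theta\big(2^k(\xi-k)\big).
$$
Then $e^{i\mu}-1$ is a sum of dilates of one test function, placed at the positive integers. Hence $e^{i\mu}\in\mathcal A_1$.

However, $(-1)^k\sigma e^{i\mu(\cdot+k)/2}$ converges boundedly almost everywhere to $\sigma\operatorname{sgn}$. A distributional limit of a bounded sequence in $\mathscr FL^1$ is continuous. Thus $e^{i\mu/2}\notin\mathcal A_1$.

### 5.2. Besov, $\alpha$-modulation and Lebesgue spaces

The constant in Theorem 1.3 is independent of the size of the cube, so other frequency decompositions can be treated too.

Fix $0\le\alpha\le1$. Cover $\mathbb R^n$ by cubes $Q_j=Q(\xi_j,r_j)$ with $r_j=\langle\xi_j\rangle^\alpha/(100n^2)$, in such a way that the cubes $16nQ_j$ have bounded overlap. Let $(\psi_j)$ be a real subordinate partition of unity with $|\partial^\gamma\psi_j|\le C_\gamma r_j^{-|\gamma|}$. The norm
$$
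\|f\|_X=\big\|\langle\xi_j\rangle^s\|\psi_j(D)f\|_{L^p}\big\|_{\ell^q}
$$
defines the $\alpha$-modulation space. For $\alpha=1$ it defines $B^s_{p,q}$, which includes the Hölder–Zygmund spaces. Sufficient conditions on the phase in this setting are given in [21].

**Theorem 5.1.** *Let $p\in\{1,\infty\}$, $1\le q\le\infty$ and $s\in\mathbb R$, and let $\mu$ be real and measurable. Then $e^{it\mu(D)}$ is bounded on $X$ for all $t$ if and only if $\mu=\mu_0+\mu_1$ almost everywhere, where $\mu_0$ is a multiplier of $X$ and $\mu_1$ is a real smooth function with*
$$
|\partial^\gamma\mu_1(\xi)|\le C_\gamma\langle\xi\rangle^{-\alpha|\gamma|}\qquad(|\gamma|\ge2).
$$

*Proof.* Young's inequality and testing on single frequency pieces show that the multipliers of $X$ form a Banach algebra with norm equivalent to $\sup_j\|\psi_jm\|_{\mathscr FL^1}$. Sufficiency follows as in Section 3.1, after rescaling each $Q_j$ to unit size.

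For necessity, the Steinhaus argument of Section 4.3 bounds this norm of $e^{it\mu}$ for $|t|\le1$, and Lemma 4.6 makes $\mu$ continuous. Each $16nQ_j$ meets boundedly many $Q_i$, all of comparable size. Theorem 1.3 therefore gives affine functions $\ell_j$ with $\|\mu-\ell_j\|_{2Q_j}\le M$. Put
$$
\mu_0=\sum_i\psi_i(\mu-\ell_i),\qquad \mu_1=\sum_i\psi_i\ell_i.
$$
The terms of the first sum are uniformly bounded in $\mathscr FL^1$, so $\mu_0$ is a multiplier.

If $Q_i$ meets $Q_j$, then $|\ell_i-\ell_j|\le2M$ on $2Q_i\cap2Q_j$. This set contains a cube of size comparable to $r_j$, so $|\nabla(\ell_i-\ell_j)|\lesssim r_j^{-1}$. Differentiating $\mu_1=\ell_j+\sum_i\psi_i(\ell_i-\ell_j)$ on $Q_j$ gives the stated bounds. ∎

Letting the cube grow gives a result on $L^1$. It may be compared with Taylor's qualitative factorization of invertible measures [19].

**Corollary 5.2.** *Let $\mu$ be real and measurable, with $\|e^{it\mu(D)}\|_{L^1\to L^1}\le K$ for $|t|\le1$. Then $\mu=\ell+\hat\nu$ almost everywhere, where $\ell$ is affine and $\nu$ is a measure with $\|\nu\|\le e^{C_nK}$.*

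*Proof.* Each $e^{it\mu}$, $|t|\le1$, is the transform of a measure of norm at most $K$. So we may take $\mu$ continuous, and $\|e^{it\mu}\|_U\le C_nK$ on every cube $U$.

By Theorem 1.3, $\mu=\ell_R+\hat h_R$ on $Q(0,R)$, with $\|h_R\|_{L^1}\le e^{CK}$. The affine functions $\ell_R$ are uniformly bounded on $Q(0,1)$. Along a sequence $R\to\infty$, they converge and the measures $h_R\,dx$ converge weak-$*$. Passing to the limit in distributions proves the claim. ∎

## Appendix A

*Proof of Lemma 2.1.* Define $T(f_k)_k=(\kappa_k*f_k)_k$. Let $(X,Y)$ be $(M^{p,q},\ell^q(L^p))$ or $(W^{p,q},L^p(\ell^q))$. The identity
$$
\Box_km(D)f=\kappa_k*\sum_{|l|_\infty\le1}\Box_{k+l}f
$$
shows that boundedness of $T$ on $Y$ implies boundedness of $m(D)$ on $X$. Young's and Minkowski's inequalities then give part 3.

Conversely, suppose that $m$ is a multiplier of $X$. Take a finite family of Schwartz functions $f_k$, indexed in one coset of $2\mathbb Z^n$, and put $f=\sum_k\tilde\sigma_k(D)f_k$. Then $\|f\|_X\lesssim\|(f_k)\|_Y$, and $\Box_km(D)f=\kappa_k*f_k$ on that coset. Summing over the $2^n$ cosets shows that $T$ is bounded in $Y$ on finite Schwartz families.

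It remains to compute the norm of $T$.

- On $\ell^q(L^1)$ and $\ell^q(L^\infty)$, it is $\sup_k\|\kappa_k\|_{L^1}$.
- On $L^1(\ell^q)$, it is at most $\|m\|_{\mathcal A_q}$ by Minkowski's inequality. For the reverse bound, take $f_k$ to be $a_k$ times an approximate identity and use Fatou's lemma.
- On $L^\infty(\ell^{q'})$, it is the same as on $L^1(\ell^q)$, because the form $\sum_k\int(\kappa_k*f_k)(x)g_k(-x)\,dx$ is symmetric.

This proves part 2.

If $\kappa_k^i$ are the kernels of $m_i$, those of $m_1m_2$ are $\kappa^1_k*\sum_{|l|_\infty\le1}\kappa^2_{k+l}$. The bound on $L^1(\ell^q)$ gives the product inequality. Conjugation replaces $\kappa_k(x)$ by $\overline{\kappa_k(-x)}$, so it is isometric.

The inequalities $\|m\|_{\mathcal A_1}\le\|m\|_{\mathcal A_q}\le\|m\|_{\mathcal A_\infty}$ follow from the definition. The locally finite sum $m=\sum\hat\kappa_k$ gives $\mathcal A_1\subset C_b^0$. Integration by parts gives $|\kappa_k(x)|\lesssim\langle x\rangle^{-n-1}\|m\|_{C_b^{n+1}}$. Completeness follows from Fatou's lemma. ∎
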